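\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\hub}{\mathrm{hub}}
\newcommand{\poor}{\mathrm{poor}}

\title[Large deviations for Betti numbers]{On large deviations for Betti numbers\\ of sparse random complexes}
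\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How likely is the clique complex of the random graph $\cG_{n,p}$ to have twice as many $k$-dimensional holes as expected, or none at all? When $n^{-1/k}\ll p\ll n^{-1/(k+1)}$, the Betti number $\beta_k$ is typically asymptotic to the number of $k$-faces, whose upper tail is known to be governed by a planted clique or by planted hubs. For $\beta_k$ itself, the available estimates did not determine the order of the rate function.

We find the asymptotic rate of both tails in this entire range, for every $k\geq2$. The probability that $\beta_k$ is at least $1+\delta$ times its mean is $p^{(c+o(1))n^2p^k}$ with $c=\binom{k+1}2(\delta/(k+1)!)^{2/(k+1)}$, and the optimal construction is a Tur\'an graph. The lower tail is much heavier: $\beta_k$ is at most $1-\delta$ times its mean with probability $p^{(\delta^{1/(k+1)}+o(1))n}$. The upper tail result extends to the critical Betti number of the Costa--Farber multi-parameter complex, where the rate has three phases.
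\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The clique complex $X_{n,p}$, whose faces are the cliques of the Erd\H{o}s--R\'enyi graph $\cG_{n,p}$, is a basic model of random topology. Let $f_k$ be its number of $k$-dimensional faces, and let $\beta_k$ be its $k$-th Betti number over an arbitrary field. Kahle~\cite{Kah} showed that $\E\beta_k\sim\E f_k$ when $n^{-1/k}\ll p\ll n^{-1/(k+1)}$. The typical behavior of $\beta_k$ has since been described by central limit theorems and laws of large numbers (see, e.g.,~\cite{KM,Kan,OST}). This paper concerns its atypical behavior.

\begin{question*}
For fixed $\delta>0$, how likely is $\beta_k$ to be at least $1+\delta$ times its mean, or at most $1-\delta$ times its mean?
\end{question*}

For $f_k$, which counts $(k+1)$-cliques, the upper tail is well understood. Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR} found the rate function (minus the logarithm of the probability) up to a factor of $\log(1/p)$. This gap was closed by Chatterjee~\cite{Cha} for triangles and by DeMarco and Kahn~\cite{DK} for all cliques. Chatterjee and Dembo~\cite{CD} reduced the sharp asymptotics to a variational problem, which Lubetzky and Zhao~\cite{LZ} solved, obtaining
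\begin{equation}\label{eq:LZ}
-\log\P\big(f_k\geq(1+\delta)\E f_k\big)\sim\min\Big\{\frac{\delta^{2/(k+1)}}2\,,\,\frac{\delta}{k+1}\Big\}\,n^2p^k\log(1/p)\,.
\end{equation}
Harel, Mousset and Samotij~\cite{HMS} proved that this holds for all $n^{-1/k}\ll p\ll1$. For other graphs see~\cite{BGLZ,BB,CHMS}, and for hypergraphs see~\cite{LiuZ,CDP}.

Much less is known for Betti numbers. The closest work is that of Samorodnitsky and Owada~\cite{SO}, who extended the method of~\cite{JOR} to random complexes and deduced upper tail estimates for the Betti number in the critical dimension. That method leaves a logarithmic gap in the rate. Betti numbers above the critical dimension are studied in~\cite{OS}. One obstacle is that $\beta_k$ is neither monotone nor a subgraph count. In fact, the two terms in~\eqref{eq:LZ} come from planting a clique and from planting \emph{hubs} (vertices adjacent to all others), and neither creates homology: a clique spans a simplex, and a single hub turns the complex into a cone.

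Our first result answers the question.

\begin{theorem}\label{thm:clique}
Fix $k\geq2$ and let $n^{-1/k}\ll p\ll n^{-1/(k+1)}$. For every fixed $\delta>0$, the complex $X_{n,p}$ satisfies
\begin{equation}\label{eq:upper}
\lim_{n\to\infty}\frac{-\log\P(\beta_k\geq(1+\delta)\E\beta_k)}{n^2p^k\log(1/p)}=\binom{k+1}2\Big(\frac{\delta}{(k+1)!}\Big)^{2/(k+1)}\,.
\end{equation}
For every fixed $0<\delta\leq1$, it satisfies
\begin{equation}\label{eq:lower}
\lim_{n\to\infty}\frac{-\log\P(\beta_k\leq(1-\delta)\E\beta_k)}{n\log(1/p)}=\delta^{1/(k+1)}\,.
\end{equation}
\end{theorem}

A given vertex is a hub with probability $p^{n-1}$, so the case $\delta=1$ has the following consequence.

\begin{corollary}
In the same range, $\P(\beta_k=0)$ and $\P(X_{n,p}\text{ is contractible})$ are both $p^{(1+o(1))n}$.
\end{corollary}

The rate in~\eqref{eq:upper} is the cost of planting an induced complete $(k+1)$-partite graph with parts of size $(\delta\,\E f_k)^{1/(k+1)}$. For example, doubling $\beta_2$ has constant $3\cdot6^{-2/3}\approx0.91$, whereas doubling $f_2$ has constant $1/3$. The rate in~\eqref{eq:lower} is the cost of joining one vertex to $\delta^{1/(k+1)}n$ others, which fills all the cycles that they span. Since $n\ll n^2p^k$, the lower tail is the heavier one, which is the opposite of what happens for clique counts.

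We prove~\eqref{eq:upper} in the multi-parameter model of Costa and Farber~\cite{CF}, which is the setting of~\cite{SO}. For each $i\geq1$, \emph{mark} every $(i+1)$-subset of $[n]$ independently with probability $p_i=p_i(n)$. The faces of $X$ are the sets all of whose subsets of size at least $2$ are marked. Put $\lambda_j=n\prod_ip_i^{\binom ji}$, so that $\E f_j\asymp\lambda_j\E f_{j-1}$. We fix $\gamma>0$ and integers $1\leq q<k$, and assume that
\begin{equation}\label{eq:A}
p_1=\dots=p_{q-1}=1\,,\qquad p:=p_q\leq n^{-\gamma}\,,\qquad\lambda_k\gg1\gg\lambda_{k+1}\,.
\end{equation}
The last condition says that $k$ is the \emph{critical dimension}. (We do not consider the case $k=q$, in which $f_k$ is binomial.) Set
\[
r=q+1\,,\quad\Delta=\binom kq\,,\quad M=n^rp^\Delta\,,\quad s=np^{\Delta/r}\,,\quad t=np^\Delta\,,\quad\rho=\prod_{i>q}p_i^{\binom{k+1}i}\,.
\]
With order $M$ faces of dimension $q$ one can plant a dense \emph{core} on order $s$ vertices, or order $t$ hubs. The parameter $\rho$ determines whether the resulting cycles get filled. When they do, only maximal cliques are of use, which leads to the following problems.

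A $j$-\emph{clique} of a $u$-graph (a $u$-uniform hypergraph) $F$ is a $j$-set all of whose $u$-subsets are edges. Let $K_j(F)$ be the number of $j$-cliques, and $K_j^*(F)$ the number of \emph{maximal} ones, those lying in no $(j+1)$-clique. The \emph{density} of a family of $j$-subsets of an $h$-set is its size times $j!/h^j$.

\begin{definition*}[Variational problems for maximal cliques]
For $\delta>0$, let
\[
\phi_\core(\delta):=\inf\bigg\{e(F)\Big(\frac{\delta}{(k+1)!\,K^*_{k+1}(F)}\Big)^{r/(k+1)}:\ F\text{ an $r$-graph with }K^*_{k+1}(F)>0\bigg\}\,.
\]
Let $\bF$ be a finite list of $q$-graphs on a common vertex set. Write $x(\bF)$ and $y(\bF)$ for the average densities of edges and of maximal $k$-cliques in its members. Write $z(\bF)$ for the density of the $(k+1)$-sets that are cliques in at least one member. Let
\[
\phi_\hub(\delta):=\inf\bigg\{\frac{(\delta+z(\bF))\,x(\bF)}{(k+1)\,q!\,y(\bF)}:\ y(\bF)>0\bigg\}\quad\text{if }q\geq2\,,\qquad\phi_\hub(\delta):=\infty\quad\text{if }q=1\,.
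\]
\end{definition*}

\begin{theorem}\label{thm:multi}
Assume~\eqref{eq:A} and fix $\delta>0$. Then
\[
\lim_{n\to\infty}\frac{-\log\P(\beta_k\geq(1+\delta)\E\beta_k)}{M\log(1/p)}=
\begin{cases}
\min\big\{\frac1{r!}\delta^{r/(k+1)}\,,\,\frac{\delta}{(k+1)q!}\big\}&\text{if }\rho\ll1/s\,,\\[3pt]
\min\big\{\phi_\core(\delta)\,,\,\frac{\delta}{(k+1)q!}\big\}&\text{if }1/s\ll\rho\ll1/t\,,\\[3pt]
\min\big\{\phi_\core(\delta)\,,\,\phi_\hub(\delta)\big\}&\text{if }\rho\gg1/t\,.
\end{cases}
\]
For arbitrary $\rho$, the rate has order $M\log(1/p)$. With $f_k$ in place of $\beta_k$, the first line holds for all $\rho$, and the assumption $\lambda_{k+1}\ll1$ is not needed.
\end{theorem}

\begin{remark}\label{rem:explicit}
We solve both variational problems when they concern graphs:
\[
\phi_\core(\delta)=\binom{k+1}2\Big(\frac\delta{(k+1)!}\Big)^{2/(k+1)}\ \text{ if }q=1\,,\qquad\phi_\hub(\delta)=\frac{(k-1)k^{k-1}}{2(k+1)!}\,\delta\ \text{ if }q=2\,.
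\]
Thus all three phases are explicit for $q=1$, and~\eqref{eq:upper} is the case $q=1$, $p_2=p_3=\dots=1$.
\end{remark}

The remaining values of $\phi_\core$ and $\phi_\hub$ are hypergraph problems of Tur\'an type, which we do not evaluate. Nor do we find the constant on the phase boundaries $\rho\asymp1/s$ and $\rho\asymp1/t$.

The proof is built on the idea by which Lubetzky and Zhao obtained~\eqref{eq:LZ}. The generalized H\"older inequality shows that a planted graph helps a clique only by supplying a spanning star or all of its edges. A degree threshold separates these two contributions, so that their costs add, and convexity selects one of them. We apply this decomposition to the random complex itself, using the moment bound of~\cite{JOR,HMS}, and obtain an estimate for the number of faces in an \emph{arbitrary} family of sets. This lets us take the family of faces that no $(k+1)$-face cancels, and so pass from faces to homology. The same estimate gives the lower tail.

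\subsection*{Notation and organization}
We write $a\ll b$ for $a=o(b)$, $a\sim b$ for $a=(1+o(1))b$, and $a\asymp b$ for $a=\Theta(b)$. Throughout, $n$ is large, $\ell=\log n$, and $\tO(\cdot)$ hides a fixed power of $\ell$. Let $G$ be the $r$-graph of $q$-faces of $X$. The \emph{link} of a vertex $v$ in an $r$-graph is the $q$-graph of sets that form an edge with $v$. Since $\Delta\geq r\geq2$, we have
\begin{equation}\label{eq:scales}
1\ll\lambda_k\leq tp_{q+1}\leq t\leq ps\leq p^2n\,,\qquad M=s^r=tn^q\gg n\,,\qquad\log(1/p)\asymp\ell\,.
\end{equation}
With $\pi=\prod_{i>q}p_i^{\binom{k+1}{i+1}}$, we also have
\begin{equation}\label{eq:mu}
\mu:=\E f_k\sim\frac{\pi s^{k+1}}{(k+1)!}\,,\qquad s^{k+1}=tn^kp^{\binom kr}=n^{k+1}p^{\binom{k+1}r}\,.
\end{equation}
The inequalities $f_k-f_{k-1}-f_{k+1}\leq\beta_k\leq f_k$ give $\E\beta_k\sim\mu\to\infty$.

In \S\ref{sec:var} we describe the constructions for Theorem~\ref{thm:multi} and verify Remark~\ref{rem:explicit}. The matching bound is proved in \S\ref{sec:upper}, and \S\ref{sec:lower} treats the lower tail.

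\section{The variational problems}\label{sec:var}

\subsection{Constructions}\label{sec:constr}
Let $\cM$ be a set of $k$-faces that are maximal in $X$, and let $\partial\cM$ be the set of their $(k-1)$-faces. The cycles supported on $\cM$ form a space of dimension at least $|\cM|-|\partial\cM|$. No nonzero cycle among them is a boundary, so
\begin{equation}\label{eq:maximal}
\beta_k\geq|\cM|-|\partial\cM|\,.
\end{equation}

Fix $\delta'>\delta$. Each construction below conditions on the status in $G$ of $O(M)$ sets. If $m$ of them are to be edges, this event has probability $p^m(1-p)^{O(M)}=p^{m+o(M)}$. We then designate some $(k+1)$-sets so that, conditionally, the expected number of designated faces is $(1+\delta'+o(1))\mu$, and each of them is maximal with probability $1-o(1)$.

A \emph{blow-up} of a hypergraph replaces each vertex by a class of vertices and each edge by all its transversals. In uniformity at least $2$, transversals of maximal cliques are again maximal, since no edge contains two vertices of one class.

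\begin{itemize}
\item \emph{A core.} Fix an $r$-graph $F$ with $K^*_{k+1}(F)>0$. Take its blow-up with classes of size $h\sim s(\delta'/((k+1)!K^*_{k+1}(F)))^{1/(k+1)}$, on a set $S\subset[n]$, and condition on $G[S]$ being this blow-up. Thus $m=e(F)h^r$. Designate the $(k+1)$-sets avoiding $S$ and the maximal $(k+1)$-cliques of $G[S]$. By~\eqref{eq:mu}, these give $(1+o(1))\mu$ and $(\delta'+o(1))\mu$ faces in expectation. A vertex $u$ extends a designated face $\sigma$ with probability $0$ if $\sigma\cup\{u\}\subset S$, and with probability $\lambda_{k+1}/n=o(1/n)$ otherwise.

If $s\rho\to0$, we may instead make $G[S]$ complete, with $|S|\sim\delta'^{1/(k+1)}s$, and designate all its $(k+1)$-cliques. A face in $S$ then has $O(s\rho)=o(1)$ extensions in $S$ in expectation, and $m\sim\delta'^{r/(k+1)}M/r!$.

\item \emph{Hubs.} Let $q\geq2$ and fix a list $\bF$ with parameters $x,y,z$, where $y>0$. Take a set $B$ with $|B|\sim(\delta'+z)t/((k+1)y)$, and blow up the members of $\bF$ along a common balanced partition of $V=[n]\setminus B$. Assign these blow-ups evenly to the vertices of $B$, and condition on the link of each $v\in B$ being exactly the one assigned to it. Thus
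\[
m\sim|B|\,\frac{xn^q}{q!}\sim\frac{(\delta'+z)x}{(k+1)q!\,y}\,M\,.
\]
Designate the sets formed by a vertex of $B$ and a maximal $k$-clique of its link. They give $(\delta'+z+o(1))\mu$ faces in expectation, all maximal. Designate also the $(k+1)$-subsets of $V$ that are cliques in none of these links. They give $(1-z+o(1))\mu$ faces in expectation, each with at most $\lambda_{k+1}$ expected extensions.

If $t\rho\to0$, then for any $q\geq1$ we may instead take every link to be the complete $q$-graph on $V$, designate all $(k+1)$-sets with at most one vertex in $B$, and read $x=y=1$, $z=0$ above. A designated face then has $O(t\rho+\lambda_{k+1})=o(1)$ expected extensions.
\end{itemize}

Let $\cM$ be the set of maximal designated faces. All subsets of size greater than $r$ of a given $k$-set are marked with probability $\pi t/\lambda_k$. Counting separately the $(k-1)$-faces that avoid the planted set, that have one vertex in $B$, and that lie in $S$, we get
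\[
\E|\partial\cM|=O\Big(n^kp^{\binom kr}+tn^{k-1}p^{\binom{k-1}r}+s^k\Big)\frac{\pi t}{\lambda_k}=O(\mu/\lambda_k)=o(\mu)\,.
\]
By~\eqref{eq:maximal}, the conditional mean of $\beta_k$ is at least $(1+\delta'-o(1))\mu$. As $\beta_k\leq n^{k+1}$, the conditional probability that $\beta_k\geq(1+\delta)\E\beta_k$ is $\Omega(n^{-k-1})=p^{o(M)}$. Letting $\delta'\downarrow\delta$ and optimizing over $F$ and $\bF$ shows that the rate is at most the value stated in Theorem~\ref{thm:multi}. The first core construction is valid for every $\rho$, so the rate is always $O(M\log(1/p))$.

\subsection{Solution for graphs}
The first bound in the next lemma is due to Nielsen~\cite{Nie}. For the corresponding extremal property of Tur\'an graphs with respect to Betti numbers, see~\cite{BeB}.

\begin{lemma}\label{lem:turan}
For $j\geq3$, every graph $F$ satisfies $K_j^*(F)\leq(v(F)/j)^j$ and $K_j^*(F)\leq\big(e(F)/\binom j2\big)^{j/2}$.
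\end{lemma}

\begin{proof}
We prove the first bound for all $j\geq1$ by induction, the case $j=1$ being trivial. Let $v$ have maximum degree $d$. Every maximal clique contains one of the $v(F)-d$ vertices outside the neighborhood of $v$. By induction, each vertex lies in at most $(d/(j-1))^{j-1}$ maximal $j$-cliques. The AM--GM inequality completes the step.

For the second bound, let $\nu=(e(F)/\binom j2)^{1/2}$. If $v(F)\leq j\nu$, we are done. Otherwise, delete a vertex of degree $d\leq(j-1)\nu$. This decreases $K_j^*$ by at most $(d/(j-1))^{j-1}\leq d\nu^{j-2}/(j-1)$, and it decreases $\nu^j$ by $d\nu^{j-2}/(j-1)-O(d\nu^{j-3})$. Repeat until the current graph satisfies $v(F)\leq j\nu$. The deleted degrees sum to at most $e(F)$, so the original graph has $K_j^*(F)\leq\nu^j+O(\nu^{j-1})$. Applying this to large balanced blow-ups of $F$ removes the error term.
\end{proof}

For $q=1$, the second bound shows that the infimum defining $\phi_\core$ is attained by the complete graph on $k+1$ vertices. For $q=2$, the two bounds together give $K_k^*(F)\leq e(F)\binom k2^{-1}(v(F)/k)^{k-2}$. Hence every list satisfies $y/x\leq k!/((k-1)k^{k-1})$. The complete graph on $k$ vertices attains equality and has $z=0$. This proves Remark~\ref{rem:explicit}.

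\section{Bounding the upper tail}\label{sec:upper}

We use three standard inequalities. The first is $\P(\mathrm{Bin}(N,p)\geq m)\leq(eNp/m)^m$.

The second is the generalized H\"older inequality of Finner~\cite{Fin}. Let $H$ be a family of subsets of $[j]$, with weights $\omega_\tau\geq0$ such that $\sum_{\tau\ni v}\omega_\tau\leq1$ for all $v$. On a product of $j$ probability spaces, let $E_\tau$ be an event that depends only on the coordinates in $\tau$. Then $\P(\bigcap_{\tau\in H}E_\tau)\leq\prod_{\tau\in H}\P(E_\tau)^{\omega_\tau}$. In particular,
\begin{equation}\label{eq:KK}
j!\,K_j(F)\leq(u!\,e(F))^{j/u}\qquad\text{for every $u$-graph $F$ and }j\geq u\,.
\end{equation}

The third is Janson's inequality~\cite{Jan}. Let $\Gamma$ be a random subset of a finite set, with elements included independently, and let $Y=\sum_a\mathbf1\{A_a\subset\Gamma\}$ for nonempty sets $A_a$. Then, for $y\geq0$,
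\begin{equation}\label{eq:janson}
\P(Y\leq\E Y-y)\leq e^{-y^2/(2\Sigma)}\,,\qquad\Sigma=\sum_{(a,b):\,A_a\cap A_b\neq\emptyset}\P(A_a\cup A_b\subset\Gamma)\,,
\end{equation}
where the sum includes the terms with $a=b$.

\subsection{Proof of Theorem~\ref{thm:multi}}\label{sec:main}
We locate the hubs and the core by two thresholds:
\begin{align*}
B&=\{v:\deg_G(v)\geq(n/\ell^3)^q\}\,,\\
S&=\{v\notin B: v\text{ lies in at least $(s/\ell^3)^k$ cliques of size $k+1$ in }G\}\,.
\end{align*}
Let $V=[n]\setminus(B\cup S)$, let $R$ be the family of $r$-sets that meet $B$ or lie inside $S$, and let $J=G\cap R$. We call $(B,S,J)$ the \emph{profile} of $X$. Fix $L>0$, and call a possible profile \emph{admissible} if
\[
|B|\leq t\ell^{4k+2}\,,\qquad|S|\leq s\ell^{4k+2}\,,\qquad|J|\leq LM\,.
\]
The theorem will follow from four lemmas, whose proofs are given in the subsequent subsections.

\begin{lemma}\label{lem:profile}
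The profile of $X$ is admissible with probability at least $1-p^{(L-o(1))M}$.
\end{lemma}

There are $e^{O(M\ell)}$ admissible profiles. Call an event \emph{negligible} if its probability is $e^{-\Omega(M\ell^2)}$. All estimates below are uniform in the profile, so negligible events survive a union bound over profiles.

Fix an admissible profile $(B,S,J)$. We distinguish three types of $(k+1)$-sets $\sigma$, and define their \emph{extensions} $u\notin\sigma$.
\begin{itemize}
\item A \emph{bulk set} is a subset of $V$. An extension is a vertex $u\in B$ such that all $r$-subsets of $\sigma\cup\{u\}$ through $u$ are in $J$.
\item A \emph{hub set} consists of one vertex $v\in B$ and $k$ vertices of $V$, with all its $r$-subsets through $v$ in $J$. An extension is a vertex $u\in V$ such that all $r$-subsets of $\sigma\cup\{u\}$ through $v$ are in $J$.
\item A \emph{core set} is a clique of $J$ inside $S$. An extension is a vertex $u\in S$ such that $\sigma\cup\{u\}$ is a clique of $J$.
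\end{itemize}
Each type has the following parameters.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{weight}&N&D&\kappa&D\kappa\\\hline
\text{bulk}&\pi p^{\binom{k+1}r}&n^{k+1}&t&\rho&t\rho\\
\text{hub}&\pi p^{\binom kr}&tn^k&n&p^\Delta\rho&t\rho\\
\text{core}&\pi&s^{k+1}&s&\rho&s\rho
\end{array}
\]
The weight of a set is its probability of being a face given $G\cap R=J$. By~\eqref{eq:mu}, it is asymptotic to $(k+1)!\mu/N$. By~\eqref{eq:KK}, applied to $J$ and to its links, there are $O(N)$ sets of each type. The parameter $D$ is the scale of the number of extensions, and $\kappa$ is the probability that an extension of a face gives a $(k+1)$-face.

Give weight $0$ to all other $(k+1)$-sets, and let $w(\cA)=O(\mu)$ be the total weight of a family $\cA$. The key estimate is the following.

\begin{lemma}\label{lem:count}
Fix $\e>0$. Uniformly over families $\cA$ of $(k+1)$-sets, the event that $X$ has profile $(B,S,J)$ and $|\cA\cap X|>w(\cA)+\e\mu$ is negligible. The same holds for a random family $\cA$ if, for some deterministic $W\subset[n]$, the members of $\cA$ avoid $W$ and $\cA$ is determined by the marks of the sets that meet $W$.
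\end{lemma}

Suppose now that each of $s\rho$ and $t\rho$ tends to $0$ or to $\infty$. Given $\eta>0$, call a bulk, hub or core set \emph{rich} if $D\kappa\to\infty$ for its type and it has at least $\eta D$ extensions. Otherwise call it \emph{poor}, and let $w_\poor$ be the total weight of the poor sets. The next lemma says that rich sets carry almost no homology.

\begin{lemma}\label{lem:betti}
Fix $\e,\eta>0$. The event that $X$ has profile $(B,S,J)$ and $\beta_k>w_\poor+\e\mu$ is negligible.
\end{lemma}

To bound $w_\poor$, put $g_\core(a)=\theta\,(r!\,a)^{(k+1)/r}$, where
\[
\theta=1\ \text{ if }s\rho\to0\,,\qquad\theta=\sup_F\frac{(k+1)!\,K^*_{k+1}(F)}{(r!\,e(F))^{(k+1)/r}}\ \text{ if }s\rho\to\infty\,.
\]
Also put
\[
g_\hub(b)=\begin{cases}(k+1)q!\,b&\text{if }t\rho\to0\,,\\
\sup_{\bF:\,y(\bF)>0}\big\{(k+1)q!\,b\,y(\bF)/x(\bF)-z(\bF)\big\}&\text{if }t\rho\to\infty,\ q\geq2\,,\\
0&\text{if }t\rho\to\infty,\ q=1\,.\end{cases}
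\]
By~\eqref{eq:KK}, $\theta\leq1$ and $y(\bF)\leq x(\bF)$. The list consisting of one complete $q$-graph on $k$ vertices has $z=0$. Hence both functions are convex and nondecreasing on $[0,\infty)$, both vanish at $0$, and $g_\hub$ is Lipschitz.

\begin{lemma}\label{lem:poor}
For every $\e>0$ there is $\eta>0$ with the following property. If an admissible profile has $aM$ edges of $J$ inside $S$ and $bM$ edges meeting $B$, then
\[
w_\poor\leq\big(1+g_\core(a)+g_\hub(b)+\e\big)\mu\,.
\]
\end{lemma}

We now deduce the theorem. Let $\phi$ be the limit that it claims, and take $0<L<\phi$. The definitions give $g_\core(\phi)\leq\delta$ and $g_\hub(\phi)\leq\delta$. Since $a+b\leq L$, convexity yields
\[
g_\core(a)+g_\hub(b)\leq\delta L/\phi<\delta\,.
\]
Choose $\e$ with $\delta L/\phi+2\e<\delta$, and take $\eta$ from Lemma~\ref{lem:poor}. By Lemma~\ref{lem:betti} and a union bound, the event that the profile is admissible and $\beta_k\geq(1+\delta)\E\beta_k$ is negligible. Lemma~\ref{lem:profile} then gives
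\[
\P(\beta_k\geq(1+\delta)\E\beta_k)\leq p^{(L-o(1))M}\,.
\]
Letting $L\uparrow\phi$ matches the bound of \S\ref{sec:constr}.

The law of $f_k$ does not depend on $p_{k+1}$. For the statement about $f_k$ we may therefore set $p_{k+1}=0$, so that $\rho=\lambda_{k+1}=0$. The constructions apply because $f_k\geq\beta_k$. No set is rich, so the argument above applies as well, with Lemma~\ref{lem:count} for the family of all $(k+1)$-sets in place of Lemma~\ref{lem:betti}. Finally, $\beta_k\leq f_k$ shows that the rate for $\beta_k$ is $\Omega(M\log(1/p))$ for every $\rho$. \qed

\subsection{Hubs and the core: proofs of Lemmas~\ref{lem:profile} and~\ref{lem:count}}
We need two preparatory lemmas. The first is the moment argument of~\cite{JOR}, in the form developed in~\cite{HMS}.

\begin{lemma}\label{lem:moment}
Let $Y$ be as in~\eqref{eq:janson}, with $|A_a|\leq d$ for all $a$, and write $\E_TY=\sum_a\P(A_a\setminus T\subset\Gamma)$. For all $y,\e>0$ and every integer $m\geq1$,
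\[
\P\big(Y\geq(1+\e)y\,,\text{ and }\E_TY\leq y\text{ for all }T\subset\Gamma\text{ with }|T|\leq dm\big)\leq(1+\e)^{-m}\,.
\]
\end{lemma}

\begin{proof}
Let $Z$ count the sequences $(a_1,\dots,a_m)$ such that all the $A_{a_i}$ lie in $\Gamma$, and $\E_TY\leq y$ for each $T=A_{a_1}\cup\dots\cup A_{a_i}$ with $0\leq i<m$. Summing over $a_m$, then over $a_{m-1}$, and so on, gives $\E Z\leq y^m$. On the event in question, $Z=Y^m$. Now apply Markov's inequality.
\end{proof}

Let $T$ be a collection of subsets of $[n]$ with sizes between $r$ and $k+1$. Write $\P_T$ for probability conditioned on all of them being marked. For a $(k+1)$-set $\sigma$, let $T[\sigma]$ be the collection of members of $T$ inside $\sigma$. We say that $T[\sigma]$ is a \emph{star} if it consists exactly of the $r$-subsets of $\sigma$ through one vertex. It is \emph{complete} if it consists exactly of all $r$-subsets of $\sigma$.

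The second lemma extends the reduction to stars and cliques in~\cite[\S4]{LZ} (see~\cite{LiuZ} for uniform hypergraphs). It also shows that planting faces of dimension above $q$ does not help.

\begin{lemma}\label{lem:pattern}
Suppose that $|T|=\tO(M)$. The sets $\sigma$ for which $T[\sigma]$ is not empty, a star or complete contribute $o(\mu)$ to $\sum_\sigma\P_T(\sigma\in X)$. Here the last condition in~\eqref{eq:A} may be weakened to $\lambda_k\geq1$.
\end{lemma}

\begin{proof}
Write $p_i=n^{-\alpha_i}$ for $i\leq k$, and let $A=\Delta\alpha_q$. Then $\gamma\leq A\leq1$ and
\begin{equation}\label{eq:crit}
\sum_{q<i\leq k}\binom ki\alpha_i\leq1-A\,.
\end{equation}
Fix a possible isomorphism type $H$ of $T[\sigma]$, on the vertex set $[k+1]$, that is not empty, a star or complete. Let $H$ have $h_i$ members of size $i+1$. Each $\sigma$ of this type has $\P_T(\sigma\in X)=O(\mu n^{-k-1})\,n^{\sum_i\alpha_ih_i}$.

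The $(i+1)$-sets in $T$ have density $\tO(n^{-(i-q+A)})$. By Finner's inequality with optimal weights and linear programming duality, the number of $\sigma$ of type $H$ is therefore $\tO(n^{k+1-\sum_v\xi_v})$. Here $\xi\geq0$ minimizes $\sum_v\xi_v$ subject to
\[
\xi(\tau):=\sum_{v\in\tau}\xi_v\geq|\tau|-r+A\qquad\text{for all }\tau\in H\,.
\]
It suffices to bound $\sum_v\xi_v-\sum_i\alpha_ih_i$ from below by a positive constant.

For an $r$-subset $e$ of $[k+1]$, let $d(e)=\xi(e)-A\mathbf1\{e\in H\}\geq0$. Each vertex lies in $\Delta$ such subsets, so
\[
\zeta:=\sum_v\xi_v-\alpha_qh_q=\frac1\Delta\sum_ed(e)\,,
\]
and the average of $d$ is $r\zeta/(k+1)$. If $\tau\in H$ has size $i+1>r$, then the average of $d$ over the $r$-subsets of $\tau$ is at least
\[
\frac{r(i-q+A)}{i+1}-A=\frac{(i-q)(r-A)}{i+1}\geq\frac{r-A}{i+1}\,.
\]
Averaging over all $(i+1)$-sets, and using $(i+1)\binom{k+1}{i+1}=(k+1)\binom ki$, we obtain
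\begin{equation}\label{eq:hi}
h_i\leq\binom ki\frac{\zeta}{1-A/r}\qquad\text{for }q<i\leq k\,.
\end{equation}
Together with~\eqref{eq:crit}, this gives
\[
\sum_v\xi_v-\sum_i\alpha_ih_i\geq\zeta\Big(1-\frac{1-A}{1-A/r}\Big)\geq\frac{A\zeta}2\,.
\]

It remains to bound $\zeta$ from below. If $h_i\geq1$ for some $i>q$, then~\eqref{eq:hi} gives $\zeta\geq2^{-k-1}$. Otherwise $H$ is an $r$-graph. By homogeneity $\zeta/A$ then depends only on $H$, so we need only exclude $\zeta=0$.

If $\zeta=0$, then $\xi(e)=A\mathbf1\{e\in H\}$ for every $e$. Since $H$ is nonempty, some $\xi_v$ is positive, and then $\xi(e)=A$ for all $e\ni v$. As $1\leq r-1<k$, the other $k$ coordinates of $\xi$ are all equal. If they vanish, then $H$ is a star, and otherwise $H$ is complete. Both cases were excluded.
\end{proof}

In the next two proofs, $m=\lceil M\ell^2\rceil$, and $d_T(v)$ is the number of $r$-sets of $T$ through $v$. By~\eqref{eq:KK} applied to the link of $v$,
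\begin{equation}\label{eq:star}
\#\{\sigma\ni v:\text{ all $r$-subsets of $\sigma$ through $v$ lie in }T\}\leq(q!\,d_T(v))^{k/q}\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
If $B$ is too large, then some $b=\lceil t\ell^{4k+2}\rceil$ vertices meet at least $b(n/\ell^3)^q/r\geq M\ell^2$ edges of $G$, out of at most $bn^q$ possible ones. This has probability at most $2^n\tO(p)^{M\ell^2}$, which is negligible.

Next, let $Y=K_{k+1}(G)$, and let $T$ be any collection of at most $2^{k+1}m$ sets of size $r$. Apply Lemma~\ref{lem:pattern} to the model in which $p_i=1$ for all $i>q$. With~\eqref{eq:KK} and~\eqref{eq:star}, it gives
\[
\E_TY=O\Big(s^{k+1}+p^{\binom kr}|T|n^{k-q}+|T|^{(k+1)/r}\Big)=O(s^{k+1}\ell^{k+1})\,.
\]
By Lemma~\ref{lem:moment}, outside a negligible event we have $Y=O(s^{k+1}\ell^{k+1})$, and hence $|S|=O(s\ell^{4k+1})$.

Finally, any pair $B,S$ of admissible sizes has $|R|=\tO(M)$. The probability that $|G\cap R|>LM$ for some such pair is at most $3^n\tO(p)^{LM}=p^{(L-o(1))M}$.
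\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Discard from $\cA$ the sets that contain a member of $R\setminus J$. They have weight $0$, and they are not faces when $X$ has the given profile. Let $Y$ count the $\sigma\in\cA$ such that every subset of $\sigma$ of size at least $r$ that is not in $R$ is marked. This variable has the form required by Lemma~\ref{lem:moment}, and it depends only on marks outside $R$.

Suppose that $X$ has profile $(B,S,J)$, so that $Y=|\cA\cap X|$. Let $T'$ be a collection of at most $2^{k+1}m$ marked sets outside $R$, with sizes between $r$ and $k+1$, and put $T=J\cup T'$. Then $|T|=O(M\ell^2)$, and all $r$-sets in $T$ are edges of $G$. We claim that
\begin{equation}\label{eq:cond}
\E_{T'}Y=\sum_{\sigma\in\cA}\P_T(\sigma\in X)\leq w(\cA)+o(\mu)\,.
\end{equation}
By Lemma~\ref{lem:pattern}, we need only consider the $\sigma$ for which $T[\sigma]$ is empty, a star or complete. In these three cases, $\P_T(\sigma\in X)$ equals the bulk, hub or core weight, respectively. So it suffices to show that in each case all but $o(N)$ of the sets are of the corresponding type.

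\emph{Empty.} Only $o(n^{k+1})$ sets meet $B\cup S$. The others are bulk sets.

\emph{Star.} By~\eqref{eq:star} and the definition of $B$, the number of stars centered outside $B$ is
\[
O\Big(\sum_vd_T(v)\,(n/\ell^3)^{k-q}\Big)=O(tn^k/\ell)\,.
\]
At most $|B|\,|B\cup S|\,n^{k-1}=o(tn^k)$ stars are centered in $B$ and have a second vertex in $B\cup S$. The remaining stars are hub sets.

\emph{Complete.} By~\eqref{eq:KK}, at most $|B|(r!|T|)^{k/r}=\tO(ts^k)=o(s^{k+1})$ of these sets meet $B$. By~\eqref{eq:star} and the definition of $S$, a vertex $v\in V$ lies in at most
\[
\min\big\{(s/\ell^3)^k,\ (q!\,d_T(v))^{k/q}\big\}\leq q!\,d_T(v)\,(s/\ell^3)^{k-q}
\]
of them. The sum of this bound over $v$ is $O(s^{k+1}/\ell)$. The remaining sets lie in $S$ and are core sets. This proves~\eqref{eq:cond}.

Now apply Lemma~\ref{lem:moment} with $y=w(\cA)+\e\mu/2$. Since $w(\cA)=O(\mu)$, the ratio $(w(\cA)+\e\mu)/y$ exceeds $1$ by at least a positive constant. The probability in question is therefore $e^{-\Omega(m)}$.

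For a random family, first condition on the marks of the sets that meet $W$. Then $\cA$ is fixed, and $Y$ depends only on the remaining marks, whose law is unchanged. The same proof applies.
\end{proof}

\subsection{Filling cycles: proof of Lemma~\ref{lem:betti}}
We cancel $k$-faces against $(k+1)$-faces whose extra vertex lies in a reserved set $W$. This is in the spirit of the discrete Morse matchings used in~\cite{Kah}.

Include each vertex in $W$ independently with probability $\e$. A $(k+1)$-set meets $W$ with probability at most $(k+1)\e$. Since $D\to\infty$, a rich set has fewer than $\e\eta D/2$ extensions in $W$ with probability $o(1)$. Let $\cR$ be the family of rich sets that avoid $W$ and have at least $\e\eta D/2$ extensions in $W$, and let $\cR^c$ consist of all other $(k+1)$-sets. By averaging, we can fix $W$, depending only on the profile, such that
\begin{equation}\label{eq:W}
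w(\cR^c)\leq w_\poor+O(\e\mu)\,.
\end{equation}

For an extension $u$ of $\sigma$, the \emph{required sets} are the subsets of $\sigma\cup\{u\}$ that contain $u$, have size at least $r$, and are not in $R$. Say that $u$ \emph{caps} $\sigma$ if all required sets are marked, which has probability $\kappa$. If $X$ has the given profile, $\sigma\in X$ and $u$ caps $\sigma$, then $\sigma\cup\{u\}\in X$.

Let $\cU$ be the family of sets in $\cR$ that are capped by no vertex of $W$. For each face $\sigma\in\cR\setminus\cU$, choose a vertex $u\in W$ that caps it. The boundaries of the faces $\sigma\cup\{u\}$ are linearly independent over any field, because $\sigma$ is the only $k$-face of $\sigma\cup\{u\}$ that avoids $W$. Hence, when $X$ has the given profile,
\begin{equation}\label{eq:rank}
\beta_k\leq|\cR^c\cap X|+|\cU\cap X|\,.
\end{equation}
We will show that $w(\cU)=o(\mu)$ outside a negligible event. The members of $\cU$ avoid $W$, and $\cU$ is determined by the marks of the sets that meet $W$. So Lemma~\ref{lem:count} applies to both terms of~\eqref{eq:rank}, and with~\eqref{eq:W} it gives $\beta_k\leq w_\poor+O(\e\mu)$. The lemma then follows by rescaling $\e$.

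Fix a type with $D\kappa\to\infty$, and consider only sets of this type. Suppose that $\sigma$ and $\sigma'$ have a common extension $u$ and share a required set; we allow $\sigma'=\sigma$. Let $\kappa(\sigma,\sigma')\geq\kappa$ be the probability that all the shared required sets are marked. We claim that, for all $\sigma$ and $u$,
\begin{equation}\label{eq:overlap}
\sum_{\sigma'}\frac1{\kappa(\sigma,\sigma')}\leq\Lambda\qquad\text{for some }\Lambda=\tO(pND/M)\,.
\end{equation}
We check this using~\eqref{eq:scales}.
\begin{itemize}
\item For core sets, $ND/M=s^{k+1-q}$. Sharing a required set forces $j=|\sigma\cap\sigma'|\geq r$, and there are $\tO(s^{k+1-j})$ choices of $\sigma'$. If $j=r$, then $\kappa(\sigma,\sigma')=p_{q+1}\geq1/t$. If $j>r$, then $\kappa(\sigma,\sigma')\geq\rho\geq1/s$. The sum is $\tO(ts^{k-q})$, and $t\leq ps$.
\item For bulk sets, $ND/M=n^{k+1-q}$, and the same computation applies with $n$ in place of $s$.
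\item For hub sets, again $ND/M=n^{k+1-q}$. Here $\sigma$ and $\sigma'$ must share $j\geq q$ vertices of $V$. If their hubs differ, there are $\tO(tn^{k-j})$ choices of $\sigma'$; then $\kappa(\sigma,\sigma')=p$ for $j=q$, and $\kappa(\sigma,\sigma')\geq\lambda_k/n\geq1/n$ for $j>q$. If their hubs agree, there are $O(n^{k-j})$ choices; then $\kappa(\sigma,\sigma')=pp_{q+1}\geq p/t$ for $j=q$, and $\kappa(\sigma,\sigma')\geq\kappa\geq1/n$ for $j>q$. The sum is $\tO(tn^{k-q}/p)$, and $t/p\leq pn$.
\end{itemize}

Process the vertices $u\in W$ in order, revealing at step $u$ the marks of the sets whose intersection with $W$ is $\{u\}$. Let $\cU_u$ be the family of sets in $\cR$ that have $u$ as an extension and were not capped at an earlier step. Let $Z_u$ be the number of them that $u$ caps. Given the past, $Z_u$ has mean $\kappa|\cU_u|$. Say that $u$ \emph{fails} if $Z_u<\kappa|\cU_u|/2$.

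By~\eqref{eq:overlap}, we may apply~\eqref{eq:janson} with $\Sigma\leq\kappa^2|\cU_u|\Lambda$. Thus the conditional probability of failure is at most $\exp(-|\cU_u|/(8\Lambda))$. Taking conditional expectations one step at a time gives
\[
\E\exp\Big(\sum_{u\text{ fails}}\frac{|\cU_u|}{8\Lambda}\Big)\leq2^n\,.
\]
So, outside an event of probability $e^{-M\ell^2}$,
\[
\sum_{u\text{ fails}}|\cU_u|\leq8\Lambda(n+M\ell^2)=o(ND)\,.
\]
Each set is counted by at most one $Z_u$, so the other steps satisfy
\[
\sum_{u\text{ does not fail}}|\cU_u|\leq\frac2\kappa\sum_uZ_u=O(N/\kappa)=o(ND)\,.
\]
Every set of this type in $\cU$ belongs to at least $\e\eta D/2$ of the families $\cU_u$. There are therefore $o(N)$ such sets, of total weight $o(\mu)$. \qed

\subsection{Poor sets: proof of Lemma~\ref{lem:poor}}
A clique with few extensions is likely to be maximal in a random sample of bounded size. We choose a small $\e_1>0$, then a large integer $Q$, and then a small $\eta$. Put $C=1+r!L/\e_1^q$. In this proof, implicit constants depend only on $k$ and $L$.

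\smallskip\noindent\emph{Core sets.} We show that the poor core sets have weight at most $(g_\core(a)+\e/2)\mu$. If $s\rho\to0$, this follows from~\eqref{eq:KK}, so let $s\rho\to\infty$.

Delete from $J[S]$ the vertices of degree less than $(\e_1s)^q$. By~\eqref{eq:star}, this destroys $O(\e_1s^{k+1})$ core sets, and it leaves at most $Cs$ vertices. Add isolated vertices to obtain an $r$-graph $F$ on $\lceil Cs\rceil$ vertices. Let $x_0$ be its edge density, and let $y_0$ be the density of the poor core sets that it contains.

Let $F'$ be induced by a uniformly random set of $Q$ vertices of $F$. Let $x'$ and $y'$ be its densities of edges and of maximal $(k+1)$-cliques. A second moment computation gives $\E|x'-x_0|=O(Q^{-1/2})$. Given that a poor set lies in the sample, one of its extensions does so with probability $O(\eta Q)$. Hence $\E y'\geq y_0-O(\eta Q+1/Q)$. By the definition of $\theta$, we have $y'\leq\theta x'^{(k+1)/r}$. Taking expectations,
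\[
y_0\leq\theta x_0^{(k+1)/r}+O(\eta Q+Q^{-1/2})\,.
\]
As $e(F)\leq as^r$, the number of poor core sets is at most
\[
\Big(g_\core(a)+O\big(\e_1+C^{k+1}(\eta Q+Q^{-1/2})\big)\Big)\frac{s^{k+1}}{(k+1)!}\,.
\]
By~\eqref{eq:mu}, this gives the claimed bound.

\smallskip\noindent\emph{Hub and bulk sets.} For $v\in B$, let $F_v$ be the link of $v$ in $J$, restricted to $V$, and let $x_v$ be its edge density. Since $|V|\sim n$, we have $\sum_vx_v\leq(q!\,b+o(1))t$. The hub sets through $v$ correspond to the $k$-cliques of $F_v$. Let $y_v$ be the density of the poor ones, so that $y_v\leq x_v^{k/q}\leq x_v$ by~\eqref{eq:KK}. Let $z_0$ be the density of the rich bulk sets. The poor hub and bulk sets have total weight
\[
\Big(1-z_0+\frac{k+1}t\sum_vy_v+o(1)\Big)\mu\,.
\]
It therefore suffices to prove that
\begin{equation}\label{eq:hubgain}
\frac{k+1}t\sum_vy_v-z_0\leq g_\hub(b)+\e/3\,.
\end{equation}
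If $t\rho\to0$, this follows from $y_v\leq x_v$, so let $t\rho\to\infty$.

The vertices with $x_v<\e_1^q$ have $y_v\leq\e_1x_v$, so they contribute $O(\e_1)$ to~\eqref{eq:hubgain}. Discard them. At most $Ct$ links remain, and we add empty links to make their number $\lceil Ct\rceil$. Let $\bar x$ and $\bar y$ be the averages of $x_v$ and $y_v$ over these links. Then $C\bar x/q!\leq b+o(1)$, and the left side of~\eqref{eq:hubgain} is $(k+1)C\bar y-z_0+O(\e_1)+o(1)$.

Choose $Q$ of these links and, independently, $Q$ vertices of $V$, both uniformly at random. Restricting the chosen links to the chosen vertices gives a list $\bF'$. As before,
\[
\E|x(\bF')-\bar x|=O(Q^{-1/2})\,,\qquad\E y(\bF')\geq\bar y-O(\eta Q+1/Q)\,.
\]
A poor bulk set is a clique in one of the chosen links with probability at most $\eta Q$, so $\E z(\bF')\leq z_0+\eta Q$.

If $q\geq2$, the definition of $g_\hub$ gives
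\[
(k+1)C\,y(\bF')-z(\bF')\leq g_\hub\big(Cx(\bF')/q!\big)\,,
\]
which also holds trivially when $y(\bF')=0$. If $q=1$, then $y(\bF')\leq k!/Q^k$, because a $1$-graph has at most one maximal clique. In both cases, we take expectations and use that $g_\hub$ is nondecreasing and Lipschitz. This gives
\[
(k+1)C\bar y-z_0\leq g_\hub(b)+O\big(C(\eta Q+Q^{-1/2})\big)+o(1)\,,
\]
and~\eqref{eq:hubgain} follows. \qed

\section{The lower tail}\label{sec:lower}

We now prove~\eqref{eq:lower}, which completes the proof of Theorem~\ref{thm:clique}. Here $X=X_{n,p}$, so $q=1$, $\pi=\rho=1$ and $M=n^2p^k$.

\subsection{Construction}
If $\delta=1$, join one vertex to all the others. If $\delta<1$, fix $a$ with $\delta^{1/(k+1)}<a<1$, and condition on a vertex $v$ being adjacent to a given set $U$ of $\lceil an\rceil$ vertices. This event has probability $p^{\lceil an\rceil}$.

The subcomplex induced by $U\cup\{v\}$ is a cone, so $\beta_k$ is at most the number of $k$-faces outside it. The conditional mean of this number is at most
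\[
(1-a^{k+1}+o(1))\mu+\E f_{k-1}=(1-a^{k+1}+o(1))\mu\,.
\]
By Markov's inequality, $\beta_k\leq(1-\delta)\E\beta_k$ with conditional probability bounded away from $0$. Letting $a\downarrow\delta^{1/(k+1)}$ gives the required lower bound on the probability.

\subsection{The matching bound}
Let $d_v$ be the degree of $v$ in $G$, and recall that $B=\{v:d_v\geq n/\ell^3\}$. The next lemma shows that only these vertices can account for a deficit in $\beta_k$.

\begin{lemma}\label{lem:lower}
Fix $\e>0$. Outside an event of probability $e^{-\omega(n\ell)}$, we have $|B|\leq\ell^5$ and
\[
\beta_k\geq\Big(1-\sum_{v\in B}(d_v/n)^{k+1}-\e\Big)\mu\,.
\]
\end{lemma}

To deduce~\eqref{eq:lower}, fix $0<a<\delta^{1/(k+1)}$ and $0<\e<\delta-a^{k+1}$. Suppose that the conclusions of the lemma hold and that $\beta_k\leq(1-\delta)\E\beta_k$. Then
\[
\sum_{v\in B}d_v\geq(\delta-\e-o(1))^{1/(k+1)}n\,.
\]
At most $\ell^{10}$ edges lie inside $B$, so $B$ meets at least $an$ edges. The probability that some set of at most $\ell^5$ vertices meets this many edges is at most $(n+1)^{\ell^5}(e\ell^5p/a)^{an}=p^{(a-o(1))n}$. Letting $a\uparrow\delta^{1/(k+1)}$ proves~\eqref{eq:lower}.

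\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We discard several events, each of probability $e^{-\omega(n\ell)}$. Since $M\gg n$, Lemma~\ref{lem:profile} with $L=1$ lets us assume that the profile is admissible. We may also assume that $f_{k-1}\leq2\E f_{k-1}=o(\mu)$. This follows from Chernoff's bound if $k=2$, and from Theorem~\ref{thm:multi} for $f_{k-1}$ if $k\geq3$.

Let $U=\{v:d_v>16np\}$, a set that contains $B$. If $\sum_{v\in U}d_v\geq n\ell^2$, then $U$ meets at least $\max\{8np|U|,\,n\ell^2/2\}$ edges. The probability that some set does so is at most $2^n(e/8)^{n\ell^2/2}$. We may thus assume that $\sum_{v\in U}d_v<n\ell^2$. Then $|B|\leq\ell^5$ and
\begin{equation}\label{eq:degrees}
\sum_{v\notin B}(d_v/n)^{k+1}\leq n(16p)^{k+1}+\ell^{2-3k}=o(1)\,.
\end{equation}

For a fixed admissible profile, let $\cA$ be the family of bulk sets that lie in the $J$-neighborhood of no vertex of $B$. The variable $|\cA\cap X|$ has mean $w(\cA)$. Since $np^k\geq1$, the sum in~\eqref{eq:janson} satisfies
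\[
\Sigma=O\Big(\mu^2\sum_{j=2}^{k+1}n^{-j}p^{-\binom j2}\Big)=O\Big(\frac{\mu^2}{n^2p}\Big)\,.
\]
As $k\geq2$, we have $n^2p\gg M\ell^2$, so the event $|\cA\cap X|<w(\cA)-\e\mu$ is negligible. After a union bound over profiles, we may assume for the actual profile that
\begin{equation}\label{eq:manyfaces}
|\cA\cap X|\geq\Big(1-\sum_{v\in B}(d_v/n)^{k+1}-2\e\Big)\mu\,.
\end{equation}

It remains to show that few of these faces lie in a $(k+1)$-face. For $W\subset[n]\setminus B$, let $\cA_W$ be the family of bulk sets that avoid $W$ and have a common neighbor in $W$. This family is determined by the edges that meet $W$, so Lemma~\ref{lem:count} applies to it. By~\eqref{eq:degrees}, $w(\cA_W)=o(\mu)$. After a union bound over profiles and over the at most $2^n$ sets $W$, we may assume that $|\cA_W\cap X|\leq2\e\mu$ for every $W$.

A non-maximal face in $\cA$ has a common neighbor outside $B$. It therefore belongs to $\cA_W$ for at least a $2^{-k-2}$ fraction of the sets $W$. Hence $\cA$ contains at most $2^{k+3}\e\mu$ non-maximal faces. Apply~\eqref{eq:maximal} to the maximal faces in $\cA$, using~\eqref{eq:manyfaces} and $f_{k-1}=o(\mu)$. The lemma follows by rescaling $\e$.
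\end{proof}

\end{document}
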